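\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\HdR}{H_{\rm dR}}
\newcommand{\Kos}{{\rm Kos}}
\newcommand{\End}{{\rm End}}
\newcommand{\mult}{{\rm mult}}

\begin{document}

\title[Noncommutative de Rham cohomology and prismatic cohomology]{Noncommutative de Rham cohomology of $GL_q(n)$, roots of unity and prismatic cohomology}
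\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that the Woronowicz de Rham algebra of the quantum group $GL_q(n)$, completed over $\Z[\frac12][[q-1]]$, is quasi-isomorphic as a differential graded algebra to the $q^2$-de Rham algebra of the ordinary group $GL_n$. It therefore computes the prismatic cohomology of $GL_n$ at every odd prime. The same holds for quantum matrices, and their coproduct represents the prismatic pullback along matrix multiplication. When $q$ is a root of unity of odd order $\ell>1$ we obtain a Cartier isomorphism: the noncommutative de Rham cohomology of $GL_q(n)$ is the super-Hopf algebra of classical differential forms on $GL_n$. For the finite-dimensional quotient by the zeroth cohomology, and for the reduced $SL_q(n)$ with $n$ prime to $\ell$, the cohomology is an exterior algebra on $n^2$ generators and obeys Poincar\'e duality. The case $n=2$ proves for all odd $\ell$ what Gomez and Majid found by computer for $\ell=3,5,7$ and expected in general.
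\end{abstract}
\maketitle

\section{Introduction}

In characteristic $p$ the de Rham complex of a smooth affine variety has a great deal of cohomology, starting with the $p$-th powers in degree zero. Cartier's theorem accounts for all of it: the cohomology is another copy of the algebra of differential forms, by $x\mapsto x^p$, $\extd x\mapsto x^{p-1}\extd x$, see \cite[Thm.~7.2]{Katz}. Bassett and Majid \cite{BM} found that a large zeroth cohomology persists for noncommutative calculi on $\F_p[x]$. They proposed dividing a Hopf algebra by this cohomology and treating the finite-dimensional quotient as a geometry in its own right. They left the higher cohomology open, expecting Poincar\'e duality. We take up these questions for the quantum group $GL_q(n)$, where a root of unity plays the role of the characteristic. The answer is a Cartier theorem, and behind it lies an identification of the noncommutative de Rham complex with an object of $p$-adic Hodge theory.

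We recall that Woronowicz \cite{Wor} extends every bicovariant first order calculus on a Hopf algebra to a differential graded algebra (DGA). For the standard $n^2$-dimensional calculus on $GL_q(n)$, an $R$-matrix form of this DGA was studied in \cite{Mal,Man,Sud,Tsy}. We write it as $\Omega_q(GL_n)$, and we write $\Omega_q(M_{m,n})$ for its analogue on $m\times n$ quantum matrices. For transcendental $q$, Heckenberger and Sch\"uler \cite{HS} showed that the cohomology has the Betti numbers of $U(n)$. Much less is known at roots of unity. Gomez and Majid \cite{GM} found by computer that the reduced quantum group $SL_q(2)$ has Betti numbers $1,4,6,4,1$ at roots of order $3,5,7$, and they expected this at all odd roots. There are also calculations for the reduced quantum plane \cite{CGT} and for truncated quantum affine spaces and superspaces \cite{GH,FHR}. We know of no earlier result for $GL_q(n)$ or $SL_q(n)$, $n\ge2$, valid at all odd roots.

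There is a second, apparently unrelated, $q$-deformation of the de Rham complex. One keeps the functions commutative, chooses coordinates, and replaces partial derivatives by Jackson derivatives. Scholze \cite{Sch} conjectured that the resulting $q$-de Rham complex is independent of coordinates up to canonical quasi-isomorphism. Bhatt and Scholze \cite{BS} proved this after $p$-completion by identifying it with prismatic cohomology, the theory that specialises to crystalline, de Rham and $p$-adic \'etale cohomology. Scholze remarks \cite[\S3]{Sch} that the behaviour of this complex at roots of unity resembles that of quantum groups.

Our main result is that the two deformations agree. For $X=GL_n$ or $M_{m,n}$, let $\widehat C(X)$ be the $q^2$-de Rham DGA over $\Z[\frac12][[q-1]]$ in the coordinates given by the matrix entries. We construct (Theorem~\ref{dga}) explicit quasi-isomorphisms of DGAs
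\[ \widehat\Omega_q(X)\longrightarrow \CE(X)\longleftarrow \widehat C(X),\]
where $\CE(X)$ is an algebra of $q$-difference operators. Thus the Woronowicz complex of the quantum group computes the prismatic cohomology of the classical group, with its product. For matrices we show further (Theorem~\ref{prism}) that the identification is canonical, and that the quantum coproduct represents the prismatic pullback along matrix multiplication. This pullback does not respect coordinates, and the quantum group supplies a formula for it on cochains. The same method gives the explicit change of coordinate $x\mapsto x+1$ asked for in \cite[\S1]{Sch} (Example~\ref{shift}).

On the way we determine the cohomology when $q$ is a root of unity of odd order $\ell>1$. Theorem~\ref{cartier} gives an isomorphism of super-Hopf algebras
\[ \Omega(GL_n)\cong \HdR(\Omega_q(GL_n)),\qquad x_{ij}\mapsto t_{ij}^\ell,\quad \extd x_{ij}\mapsto t_{ij}^{\ell-1}\extd t_{ij},\]
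where $\Omega(GL_n)$ denotes the classical differential forms and $t_{ij}$ are the quantum coordinates. In Section~\ref{secA} we pass to quotients. The finite-dimensional Hopf algebra obtained by the procedure of \cite{BM} has cohomology $\Lambda(\mathfrak{gl}_n^*)$, and so does the reduced $SL_q(n)$ when $n$ is prime to $\ell$. This proves all the statements that \cite[\S3]{GM} expects about the dimensions of the exterior algebra and its cohomology, and about multiplication by the bi-invariant form.

Some ingredients are borrowed. The description of the Cartier map by a Bockstein follows \cite[Prop.~3.4]{Sch}. The operators in Lemma~\ref{ops} are those of Hayashi's oscillator representation \cite{Hay}, used in the spirit of the `unbraiding' of \cite{FSW}. The role of $\CE(X)$ is suggested by the duality between differential forms and differential operators \cite{Kap}. We do not treat even roots of unity or the prime $2$, except in the additive statements at the start of Section~\ref{secH}. The comparison of coproducts is proved in the derived category for matrices, and on cohomology with finite coefficients for $GL_n$. We make no claim about its higher coherences.

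\section{Preliminaries}\label{secpre}

Throughout,
\[ \CK=\Z[q,q^{-1}],\quad Q=q^2,\quad \lambda=q-q^{-1},\quad [a]=1+Q+\cdots+Q^{a-1}.\]
Tensor products of DGAs are graded, and $[\ ,\ \}$ is the graded commutator.

\subsection{Differentials on quantum matrices}

Let $R$ be the symmetric matrix of the operator
\[ R(v_i\tens v_j)=\begin{cases} v_j\tens v_i & i<j\\ q\,v_i\tens v_i & i=j\\ v_j\tens v_i+\lambda\, v_i\tens v_j& i>j.\end{cases}\]
It obeys the braid relation and $R^{-1}=R-\lambda$. The DGA $\Omega_q(M_{m,n})$ is generated over $\CK$ by the entries of $m\times n$ matrices $t$ and $\extd t$, of degrees $0$ and $1$, with relations
\begin{equation}\label{rel}
\begin{gathered} Rt_1t_2=t_1t_2R,\qquad \extd t_1\,t_2=R\,t_1\extd t_2\,R,\\
\extd t_1\extd t_2=-R\,\extd t_1\extd t_2\,R,\qquad (\extd t_{ij})^2=0.\end{gathered}
\end{equation}
Here $(t_1t_2)_{ik,jl}=t_{ij}t_{kl}$, and so on, and $R$ has the appropriate size on each side. The third relation implies $(1+Q)(\extd t_{ij})^2=0$. At $q=1$ we recover the classical forms $\Omega(M_{m,n})$.

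We need some components of (\ref{rel}). Let $x$ and $y$ be rows of $t$, with $x$ above $y$, and write $xy$ for the row vector with entries $x_jy_l$. Then
\begin{equation}\label{rows}
\begin{aligned} yx&=xy\,R,& y\,\extd x&=\extd x\,y\,R^{-1},\\
\extd y\,x&=x\,\extd y\,R+\lambda\,\extd x\,y,\qquad& \extd y\,\extd x&=-\extd x\,\extd y\,R^{-1}.\end{aligned}
\end{equation}
Within one row we have the Wess--Zumino relations \cite{WZ}. These are $\extd x_j\,x_j=Qx_j\extd x_j$, $(\extd x_j)^2=0$ and, for $j<l$,
\begin{equation}\label{onerow}
\begin{aligned} x_lx_j&=qx_jx_l,& x_l\extd x_j&=q^{-1}\extd x_j\,x_l,\\
\extd x_l\,x_j&=qx_j\extd x_l+\lambda\,\extd x_j\,x_l,\qquad& \extd x_l\extd x_j&=-q^{-1}\extd x_j\extd x_l.\end{aligned}
\end{equation}
We order the positions $(i,j)$ lexicographically. The following is known \cite{Mal,Man,Sud,Tsy}, and we recall the reason.

\begin{lemma}\label{basis} The products of an ordered monomial in the $t_{ij}$ with an ordered squarefree monomial in the $\extd t_{ij}$ form a $\CK$-basis of $\Omega_q(M_{m,n})$.
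\end{lemma}
\proof They span by (\ref{rel})--(\ref{onerow}), so it suffices to count dimensions over $\Q(q)$. Let $U$ be the span of the matrix entries, and let $\rho,\rho'$ be the actions of $R$ on the row and column indices of $U\tens U$. The relations among the $t_{ij}$ and among the $\extd t_{ij}$ are the images of $\rho-\rho'$ and $1+\rho\rho'$. The cross relation is given by $\rho\rho'$, which by the braid relation descends to a twisting map between these two quadratic algebras. The whole algebra is therefore their tensor product as a vector space. In degree $r$ each of the two is a tensor product, over the Hecke algebra of $S_r$, of the $r$-th tensor powers of the row and column spaces. In the second case one action is twisted by $R\mapsto -R^{-1}$. The Hecke algebra is a trivial formal deformation of the semisimple algebra $\Q S_r$, so the dimensions are the same as at $q=1$. \endproof

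The formula $\Delta t_{ij}=\sum_r t_{ir}\tens t_{rj}$ defines DGA maps
\[ \Delta:\Omega_q(M_{l,n})\to\Omega_q(M_{l,m})\tens\Omega_q(M_{m,n}).\]
The first three relations of (\ref{rel}) are checked by matrix multiplication, and the fourth then follows because the target is torsion free.

For square matrices, the quantum determinant $D=\sum_w(-q)^{-{\rm inv}(w)}t_{1w(1)}\cdots t_{nw(n)}$ is group-like and commutes with the $t_{ij}$, see \cite{PW}. Moving $\extd t$ past $D$ by (\ref{rel}) involves two braidings of a vector with the $q$-antisymmetric tensor of degree $n$. Each of these is multiplication by $q$, so
\begin{equation}\label{normal} \omega D=Q^rD\omega\quad\text{for $\omega$ of degree $r$}.\end{equation}
We set $\Omega_q(GL_n)=\Omega_q(M_{n,n})[D^{-1}]$ and $\theta=D^{-1}\extd D$. From (\ref{normal}) and its differential we get
\begin{equation}\label{inner} \extd (D^a)=[a]D^a\theta,\qquad (Q-1)\extd=[\theta,\ \}.\end{equation}

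Over a field $k$ with a chosen $q\in k^\times$, the degree zero part is the Hopf algebra $A=k_q[GL_n]$, and the degree one part $\Omega^1$ is its standard bicovariant calculus. Woronowicz's braiding $\sigma$ is the bimodule map of $\Omega^1\tens_A\Omega^1$ that flips a left-invariant form past a right-invariant one. His exterior algebra is the quotient of the tensor algebra of $\Omega^1$ by the kernels of the antisymmetrisers $\sum_{w\in S_r}{\rm sgn}(w)\sigma_w$. These kernels could in principle jump at special $q$. For transcendental $q$ the next lemma is in \cite{HS2}.

\begin{lemma}\label{woro} Over any field and for any $q\neq0$, $\Omega_q(GL_n)$ is the Woronowicz exterior algebra of $\Omega^1$.
\end{lemma}
\proof The forms $t^{-1}\extd t$ are left-invariant and the forms $\extd t\,t^{-1}$ are right-invariant. Using (\ref{rel}) we find
\[ \sigma(\extd t_1\tens\extd t_2)=t_1\extd t_2\tens(t_1t_2)^{-1}\extd t_1\,t_2=R^{-1}(\extd t_1\tens\extd t_2)R.\]
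The last two relations of (\ref{rel}) are fixed by $\sigma$, so the Woronowicz algebra is a quotient of $\Omega_q(GL_n)$. Let $U$ be the span of the $\extd t_{ij}$. The $r$-th tensor power of $\Omega^1$ is $A\tens U^{\tens r}$, and by Lemma~\ref{basis} it remains to show that the antisymmetriser has rank at least $\binom{n^2}{r}$ on $U^{\tens r}$.

Write the basis of $U^{\tens r}$ as $v_I\tens v_J$, where $I$ and $J$ are the sequences of row and column indices. Then $\sigma_w$ acts on $v_I$ by a product of copies of $R^{-1}$ along a reduced word for $w$, and on $v_J$ by the same product of copies of $R$. Call $(I,J)$ standard if $I$ is weakly decreasing and $J$ is strictly increasing on each block where $I$ is constant. There are $\binom{n^2}r$ standard pairs. For such a pair, $\sigma_w$ sends $v_I$ to a power of $q$ times $v_{wI}$, and $wI$ is weakly decreasing only if $w$ preserves the blocks. In that case $\sigma_w$ sends $v_J$ to $v_{wJ}$, and $(I,wJ)$ is standard only if $w=1$. So the submatrix of the antisymmetriser indexed by standard pairs is the identity. \endproof

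\subsection{The $q$-de Rham complex}\label{secq}

Let $C=\Omega_q(M_{1,1})$. It has basis $x^a$, $x^a\extd x$, with $\extd x\,x=Qx\extd x$ and $\extd x^a=[a]x^{a-1}\extd x$. The $Q$-de Rham DGA of affine space is $C(\A^N)=C^{\tens N}$. As a module it is $\CK[x_1,\dots,x_N]\tens\Lambda_N$, where $\Lambda_N$ is the Grassmann algebra on the $\extd x_i$. Let $\gamma_i$ be the automorphism $x_i\mapsto Qx_i$ fixing the other variables, and let $\xi_i$ be exterior multiplication by $\extd x_i$ on $\Lambda_N$. Then
\[ \extd=\sum_i\xi_i\nabla_i,\qquad \nabla_i=\frac{\gamma_i-1}{(Q-1)x_i},\]
and left multiplication by $\extd x_i$ in the DGA is $\xi_i\gamma_i$.

Put $h=q-1$. If $X\subseteq\A^N$ is a principal open subset with coordinate ring $\CO(X)$ over $\Z[\frac12]$, then $\gamma_i$ and $\nabla_i$ extend to $\CO(X)[[h]]$. The same formulae define a DGA $\widehat C(X)=\CO(X)[[h]]\tens\Lambda_N$, which is the complex of \cite[\S3]{Sch} with parameter $Q$. Its functions commute, and modulo $h$ it is $\Omega(X)$.

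\section{Structure of $\HdR(\Omega_q(GL_n))$}\label{secH}

The basis of Lemma~\ref{basis} is badly adapted to $\extd$. The remedy is to keep each $\extd t_{ij}$ next to its own $t_{ij}$. Every entry gives a DGA map $C\to\Omega_q(M_{m,n})$, $x\mapsto t_{ij}$, and we multiply these in lexicographic order.

\begin{proposition}\label{mu} The ordered product $\mu:C(\A^{mn})\to\Omega_q(M_{m,n})$ is an isomorphism of complexes over $\CK$.
\end{proposition}
\proof It is a chain map by the Leibniz rule. Consider a word in the generators $t_{ij},\extd t_{ij}$. Each relation in (\ref{rows}) rewrites an adjacent pair of letters with rows out of order as a combination of pairs from the same two rows in order. By induction on the number of row inversions, words with their rows in order span. Within a row, (\ref{onerow}) does the same for columns. Hence $\mu$ is surjective. It preserves the number of letters of each degree, and by Lemma~\ref{basis} the corresponding components on the two sides are free of the same finite rank. So $\mu$ is bijective. \endproof

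Let $\Kos(f)$ be the complex $\CK\xrightarrow{f}\CK$ in degrees $0,1$. Then $C=\CK\oplus\bigoplus_{a>0}\Kos([a])$. A tensor product of such complexes is unchanged up to isomorphism by invertible linear operations on the elements $f$, and $[a+b]=[a]+Q^a[b]$. Euclid's algorithm therefore gives
\begin{equation}\label{koszul} C(\A^N)\cong\CK\oplus\bigoplus_{0\ne a\in\Z_{\ge0}^N}\Kos([\gcd a])\tens\Kos(0)^{\tens(e(a)-1)},\end{equation}
where $e(a)$ is the number of nonzero entries of $a$.

\begin{corollary} Over $\CK$, the complex $\Omega_q(M_{m,n})$ has $\HdR^0=\CK$ and
\[ \HdR^i\cong\bigoplus_{0\ne a\in\Z_{\geq0}^{mn}}\big(\CK/[\gcd a]\big)^{\binom{e(a)-1}{i-1}},\qquad i\ge1.\]
\end{corollary}

Now fix an odd $\ell>1$ and a primitive $\ell$-th root of unity $\zeta\in\mathbb C$. Let $\CO_\ell$ be $\Z[\zeta]$ with $[1],\dots,[\ell-1]$ inverted, viewed as a $\CK$-algebra by $q=\zeta$. We recall from \cite[\S7.2]{PW} that at $q=\zeta$ the $t_{ij}^\ell$ commute with all the entries of $t$, and
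\begin{equation}\label{frob} \Delta t_{ij}^\ell=\sum_rt_{ir}^\ell\tens t_{rj}^\ell,\qquad D^\ell=\det(t_{ij}^\ell).\end{equation}
These identities hold over $\CO_\ell$ by Lemma~\ref{basis}. Let $Z$ be the polynomial ring generated by the $t_{ij}^\ell$, and put
\[ \eta_{ij}=t_{ij}^{\ell-1}\extd t_{ij}.\]

\begin{lemma}\label{split} Over $\CO_\ell$, the elements of $Z$ are closed and central in $\Omega_q(M_{m,n})$. As a complex of $Z$-modules, $\Omega_q(M_{m,n})=\CH\oplus\mathcal N$. Here $\CH$ has zero differential and is free on the ordered squarefree monomials in the $\eta_{ij}$, and $\mathcal N$ is contractible.
\end{lemma}
\proof The $t_{ij}^\ell$ are closed because $[\ell]=0$. Applying $\extd$ to $t_{ij}^\ell t=t\,t_{ij}^\ell$ shows that they commute with $\extd t$. Hence $\mu$ is linear over the $\ell$-th powers of the variables. As a complex of $\CO_\ell[x^\ell]$-modules, $C$ is the direct sum of a free part with basis $1,x^{\ell-1}\extd x$ and zero differential, and the free parts with basis $x^b,x^{b-1}\extd x$ for $0<b<\ell$. The latter are contractible because $[b]$ is invertible. Now take tensor products and apply Proposition~\ref{mu}. \endproof

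In particular, the cohomology commutes with every base change of $Z$.

\begin{theorem}\label{cartier} Let $k$ be a field, and let $\ell>1$ be odd. Suppose that $q\in k$ is a primitive $\ell$-th root of unity, or that $q=1$ and $\ell={\rm char}\,k$. For $X=M_{m,n}$ or $GL_n$ there is an isomorphism of graded $k$-algebras
\[ \kappa:\Omega(X)\to\HdR(\Omega_q(X)),\qquad x_{ij}\mapsto t_{ij}^\ell,\quad \extd x_{ij}\mapsto\eta_{ij}.\]
It carries pullback along matrix multiplication to $\Delta$. For $GL_n$ it is an isomorphism of super-Hopf algebras, and $\kappa(\extd\log\det)$ is the class of $\theta$.
\end{theorem}
\proof In both cases $k$ is an $\CO_\ell$-algebra. We first treat matrices over $\CO_\ell$. Define $\kappa$ to be $Z$-linear and to send ordered monomials in the $\extd x_{ij}$ to the same monomials in the $\eta_{ij}$. It is bijective by Lemma~\ref{split}. That lemma also shows that the cohomology of our complexes, and of their tensor products, is free over $\CO_\ell$ and commutes with base change. Identities between cohomology classes can therefore be checked over $\Q(\zeta)$, and they then hold over $k$.

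The local ring of $\Q[q]$ at $\zeta$ is a discrete valuation ring with uniformiser $[\ell]$. So the cohomology over $\Q(\zeta)$ carries a Bockstein operator
\[ \beta(\omega)=\extd\tilde\omega/[\ell],\]
where $\tilde\omega$ is any lift of the cocycle $\omega$ to the local ring. This is a graded derivation with $\beta^2=0$, and $\beta(t_{ij}^\ell)=\eta_{ij}$. For $f,g\in Z$, centrality gives $f\beta(g)=\beta(g)f$. Applying $\beta$ gives $\beta(f)\beta(g)=-\beta(g)\beta(f)$. Hence $x_{ij}\mapsto t_{ij}^\ell$ extends to a DGA map $(\Omega(X),\extd)\to(\HdR,\beta)$. This map is $\kappa$, which is therefore multiplicative.

Since $\Delta$ is defined over $\CK$, it commutes with $\beta$. Thus $\Delta\kappa$ and $(\kappa\tens\kappa)\mult^*$ are DGA maps out of the classical de Rham algebra. They agree on functions by (\ref{frob}), so they are equal. Also, by (\ref{inner}) and (\ref{frob}),
\[ \kappa(\extd\det)=\beta(D^\ell)=D^{\ell-1}\extd D.\]
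Finally, $\Omega_q(GL_n)$ is obtained from $\Omega_q(M_{n,n})$ by inverting the closed central element $D^\ell=\kappa(\det)$. The statements for $GL_n$ follow by localisation. \endproof

For $q=1$ this is Cartier's isomorphism for $X$. For $q\ne1$ the $\eta_{ij}$ need not anticommute as forms, but their classes do.

\section{The Hopf algebras $A_\Gamma$}\label{secA}

We keep the hypotheses of Theorem~\ref{cartier} and let $A=k_q[GL_n]$. We identify $\HdR^0$ with the central sub-Hopf algebra $k[GL_n]$ of $A$, over which $A$ is free of rank $\ell^{n^2}$. Let $\Gamma\subseteq GL_n$ be a closed subgroup scheme with ideal $I\subset k[GL_n]$, and put
\[ A_\Gamma=A/IA,\qquad \Omega(A_\Gamma)=\Omega_q(GL_n)/I\,\Omega_q(GL_n).\]
The elements of $I$ are closed and central, so $\Omega(A_\Gamma)$ is a DGA and a super-Hopf algebra. The proof of Lemma~\ref{woro} applies unchanged and shows that it is the Woronowicz algebra of the inherited calculus. For the trivial group $\Gamma=e$ we impose $t_{ij}^\ell=\delta_{ij}$. This is the quotient by the augmentation ideal of $\HdR^0$, as in \cite[\S2]{BM}.

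\begin{theorem}\label{quot} There is an isomorphism of super-Hopf algebras
\[ \HdR(A_\Gamma)\cong\Omega(GL_n)/I\,\Omega(GL_n).\]
As an algebra this is $k[\Gamma]\tens\Lambda(\mathfrak{gl}_n^*)$. In particular, $\HdR(A_e)$ is the exterior algebra on the $n^2$ primitive classes $\eta_{ij}$, and it obeys Poincar\'e duality with top degree $n^2$. Multiplication by $\theta$ makes it an exact complex.
\end{theorem}
\proof The quotient map induces a map of super-bialgebras from $\Omega(GL_n)/I\,\Omega(GL_n)$ to $\HdR(A_\Gamma)$, by Theorem~\ref{cartier}. It is bijective by Lemma~\ref{split}, applied to the base change $Z\to k[\Gamma]$. Modulo $x_{ij}=\delta_{ij}$, the $\extd x_{ij}$ are primitive and $\extd\log\det=\sum_i\extd x_{ii}$. So $\theta$ is a nonzero element of degree one in an exterior algebra, and multiplication by it is exact. \endproof

We turn to $SL_q(n)$. Assume that $q\ne1$, that $\Gamma\subseteq SL_n$, and that $n$ is prime to $\ell$. Choose $\nu$ with $n\nu\equiv1$ mod $\ell$, and let $B_\Gamma=A_\Gamma/(D-1)$. For $\Gamma=SL_n$ this is $k_q[SL_n]$. For $\Gamma=e$ it is the reduced quantum group, of dimension $\ell^{n^2-1}$.

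The calculus does not pass to this quotient directly, because $\extd D\ne0$. Instead, give $t$ and $\extd t$ weight $1$. Weights mod $\ell$ descend to $\Omega(A_\Gamma)$ and are preserved by $\extd$. In $A_\Gamma$ we have $D^\ell=1$, and the weight $n$ of $D$ generates $\Z/\ell\Z$. Hence the weight zero sub-Hopf algebra of $A_\Gamma$ maps isomorphically onto $B_\Gamma$, with generating matrix $u=D^{-\nu}t$. We define $\Omega(B_\Gamma)$ to be the weight zero part of $\Omega(A_\Gamma)$.

The left-invariant forms $\omega=t^{-1}\extd t$ have weight zero, and so do the coefficients of their right coaction. Thus $\Omega(B_\Gamma)$ has the same invariant forms and braiding as $\Omega(A_\Gamma)$. By (\ref{rel}) and (\ref{normal}),
\[ u_2^{-1}\omega_1u_2=Q^{-\nu}R\,\omega_2R,\]
and $\extd$ is given by (\ref{inner}). So $\Omega(B_\Gamma)$ is the Woronowicz algebra of the standard $n^2$-dimensional calculus on $SL_q(n)$ \cite{HS2}, normalised by the $n$-th root $Q^{-\nu}$ of $Q^{-1}$.

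\begin{corollary}\label{sl} $\HdR(B_\Gamma)\cong\HdR(A_\Gamma)$. In particular, for $n$ prime to $\ell$, the cohomology of $k_q[SL_n]$ is $k[SL_n]\tens\Lambda(\mathfrak{gl}_n^*)$. That of the reduced $SL_q(n)$ is $\Lambda(\mathfrak{gl}_n^*)$, and multiplication by $\theta$ on it is exact.
\end{corollary}
\proof The complex $\Omega(A_\Gamma)$ is the direct sum of its weight components. The cohomology is generated by the $t_{ij}^\ell$ and $\eta_{ij}$, which have weight zero. \endproof

\begin{example} For $n=2$ every odd $\ell$ is allowed, and $Q^{\nu}=q$. The right-invariant forms $\bar\omega=\extd t\,t^{-1}$ obey $u_1\bar\omega_2u_1^{-1}=qR^{-1}\bar\omega_1R^{-1}$. In the basis
\[ (e_a,e_b,e_c,e_d)=(\bar\omega_{22},\,-q\bar\omega_{21},\,-q\bar\omega_{12},\,q^2\bar\omega_{11})\]
this is the crossed module of \cite[\S2]{GM}, and $\theta=Q(e_a+e_d)$. So our complex is theirs, up to a constant factor in $\extd$. For every odd $\ell>1$, the invariant forms have dimensions $1,4,6,4,1$ by Lemma~\ref{woro}. The cohomology of the reduced quantum group has the same dimensions, and the sequence
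\[ 0\to\HdR^0\to\HdR^1\to\HdR^2\to\HdR^3\to\HdR^4\to0\]
defined by $\theta$ is exact. These statements were verified for $\ell=3,5,7$ in \cite[Props.~3.1, 3.3--3.5]{GM}.
\end{example}

\section{Noncommutative geometry of $GL_q(n)$ and prismatic cohomology}

The map $\mu$ is far from multiplicative, since the functions in its source commute and those in its target do not. We now show that this difference disappears up to homotopy, and then compare the coproducts. In this section $X$ is $M_{m,n}$ or $GL_n$, and $N=\dim X$. We write $\widehat\Omega_q(X)$ for the $h$-adic completion of $\Omega_q(X)[\frac12]$. It has no $h$-torsion and reduces to $\Omega(X)$ modulo $h$.

\subsection{Comparison of products}

Let $\CE(X)$ consist of the operators on $\widehat C(X)$ of the form
\[ \sum_{b\in\Z_{\ge0}^N}f_b\nabla^b,\qquad f_b\in\CO(X)[[h]]\tens\End(\Lambda_N),\quad f_b\to0\ \ h\text{-adically}.\]
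This is an algebra, because $\nabla_if=\gamma_i(f)\nabla_i+\nabla_i(f)$ for a function $f$. Modulo $h$ the $\nabla^b$ become the partial derivatives $\del^b$, which are linearly independent over $\CO(X)\tens\End(\Lambda_N)$. So the coefficients $f_b$ are unique, $\CE(X)$ is $h$-adically complete without $h$-torsion, and $\CE(X)/h$ acts faithfully on $\Omega(X)$. Clearly $\CE(M_{n,n})\subset\CE(GL_n)$.

The algebra $\CE(X)$ is graded by $\End(\Lambda_N)$ and contains $\extd$, so it is a DGA with differential $[\extd,\ \}$. It contains $\gamma_i=1+(Q-1)x_i\nabla_i$. Since $2$ is invertible, the binomial series shows that it also contains $g_i^{\pm1}=\gamma_i^{\pm1/2}$, where $g_ix^a=q^{a_i}x^a$. Left multiplication in $\widehat C(X)$ gives a DGA map $\widehat C(X)\to\CE(X)$.

\begin{lemma}\label{ops} Identify $\widehat\Omega_q(M_{m,n})$ with $\widehat C(M_{m,n})$ as complexes by $\mu$. Then left multiplication $L(\omega)$ by any $\omega\in\widehat\Omega_q(M_{m,n})$ lies in $\CE(M_{m,n})$.
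\end{lemma}
\proof Since $L(\extd t_{kl})=[\extd,L(t_{kl})]$, it is enough to treat the $t_{kl}$. Let $W=\Omega_q(M_{1,n})$ be the algebra of a single row $x$. Then $\mu$ factors through the identification of $\Omega_q(M_{m,n})$ with $W^{\tens m}$ given by multiplying the rows in order.

For $e\in\{0,1\}^n$, let $x^a$ and $\extd x^e$ denote ordered monomials in $W$. By (\ref{onerow}),
\[ \prod_jx_j^{a_j}(\extd x_j)^{e_j}=q^{\sum_{j<l}e_ja_l}\,x^a\,\extd x^e.\]
This change of basis is an invertible element of $\CE$, built from the $g_l$ and from projections in $\End(\Lambda_n)$. We may therefore work in the basis $x^a\extd x^e$. In this basis, left multiplication by $x_l$ on $W$ is $x_lg_1\cdots g_{l-1}$, which lies in $\CE$.

Next let $y$ be a lower row. By (\ref{rows}), $y_jx_r$ equals $x_ry_j$ for $j<r$, $qx_jy_j$ for $j=r$, and $x_ry_j+\lambda x_jy_r$ for $j>r$. In the last case induction gives $y_jx_r^{c}=x_r^cy_j+\lambda[c]x_r^{c-1}x_jy_r$. Hence
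\[ y_j\,x^a=\sum_{r\le j}T'_{jr}(x^a)\,y_r,\qquad T'_{jj}=g_j,\quad T'_{jr}=\lambda\,x_j\,g_{r+1}\cdots g_{j-1}\nabla_r\quad(r<j),\]
where the operators act on the monomial $x^a$ as on a commutative one. Also $y\,\extd x=\extd x\,y\,R^{-1}$ gives $y_r\,\extd x^e=\sum_lT''_{rl}(\extd x^e)y_l$ for some degree zero $T''_{rl}\in\End(\Lambda_n)$. Altogether, for $w\in W$,
\[ y_j\,w=\sum_lT_{jl}(w)\,y_l,\qquad T_{jl}=\sum_rT'_{jr}\tens T''_{rl}\in\CE.\]
Moving $t_{kl}$ past the first $k-1$ rows, we obtain
\[ L(t_{kl})=\sum T_{lj_1}\tens T_{j_1j_2}\tens\cdots\tens T_{j_{k-2}j_{k-1}}\tens L(x_{j_{k-1}})\tens1\tens\cdots\tens1\]
on $W^{\tens m}$, and this lies in $\CE(M_{m,n})$. \endproof

\begin{theorem}\label{dga} For $X=M_{m,n}$ or $GL_n$, left multiplication gives quasi-isomorphisms of DGAs over $\Z[\frac12][[q-1]]$,
\[ \widehat\Omega_q(X)\xrightarrow{\ L\ }\CE(X)\longleftarrow\widehat C(X).\]
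The resulting isomorphism in the derived category is represented by an isomorphism of complexes $\iota:\widehat\Omega_q(X)\to\widehat C(X)$, $\iota(\omega)=L(\omega)1$. For matrices $\iota=\mu^{-1}$, and $\iota$ commutes with restriction from $M_{n,n}$ to $GL_n$.
\end{theorem}
\proof For matrices, $L$ is a DGA map by Lemma~\ref{ops}, and modulo $h$ it is ordinary multiplication by forms. In particular $L(D)\equiv\det$ mod $h$, so $L(D)$ is invertible in the complete algebra $\CE(GL_n)$. Thus $L$ extends to a DGA map on $\Omega_q(GL_n)$ and then on its completion.

All three complexes are $h$-adically complete without $h$-torsion, so we may check the quasi-isomorphisms modulo $h$. There both maps become the inclusion $\Omega(X)\to\CE(X)/h$. Let $\xi_i^*\in\End(\Lambda_N)$ be contraction with $\del_i$, so that $\End(\Lambda_N)$ has a basis of products $\xi_I\xi_J^*$. We have $[\extd,\xi_i^*\}=\del_i$ and $[\extd,\del_i]=0$. Multiplication is therefore an isomorphism of complexes
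\[ \Omega(X)\tens\big(\Z[\del_1,\dots,\del_N]\tens\Lambda(\xi_1^*,\dots,\xi_N^*)\big)\cong\CE(X)/h.\]
The second factor is a Koszul complex, and is the direct sum of $\Z1$ and a contractible complex. This proves the first assertion.

Evaluation at $1$ is a chain map $\CE(X)\to\widehat C(X)$, because $\extd1=0$. It is left inverse to $\widehat C(X)\to\CE(X)$, so $\iota$ represents the composite isomorphism. Modulo $h$, $\iota$ is the identity of $\Omega(X)$, so it is bijective. The last two statements hold by construction. \endproof

\subsection{Comparison of coproducts}

Fix an odd prime $p$ and let $P=\Z_p[[q-1]]=\Z_p[[Q-1]]$, with Frobenius $\varphi(Q)=Q^p$. A subscript $p$ denotes further $p$-adic completion. Theorem~\ref{dga} remains true after this completion, by the same argument modulo $(p,h)$. For a smooth affine scheme $Y$ over $\Z$, let $\Pi(Y)$ be the prismatic cohomology of the $p$-completion of $Y\tens\Z_p[\zeta_p]$, relative to the prism $(P,([p]))$. We use the following results of Bhatt and Scholze \cite[Thms.~1.8, 16.18, 16.22]{BS}.
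\begin{enumerate}
\item[(a)] $\Pi$ is a contravariant functor to $(p,h)$-complete commutative algebras in the derived category $D(P)$. It has a natural $\varphi$-semilinear Frobenius $\varphi$, and there is a natural ring map $c_1$ from functions on $Y$ to $H^0(\Pi(Y)/[p])$.
\item[(b)] For $Y$ a principal open subset of $\A^N$ there is an isomorphism of algebras $\Pi(Y)\cong\widehat C(Y)_p$ in $D(P)$, compatible with restriction to smaller such subsets. Under it $c_1(x_i)=x_i^p$, and $\varphi$ is given in degree zero by $x_i\mapsto x_i^p$.
\end{enumerate}
The isomorphism in (b) is multiplicative because it comes from a \v Cech--Alexander double complex whose coface maps are maps of DGAs. See also \cite{Tsu} for products and Frobenius.

For $s\ge1$, let $\Phi_s=[p^s]/[p^{s-1}]=\varphi^{s-1}([p])$ and $F_s=(P/\Phi_s)[\frac1p]$. The latter is a field in which $q$ is a primitive $p^s$-th root of unity. For a complex $M$ of $P$-modules put
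\[ H_s(M)=H^*(M\tens^{\mathbb L}_PP/\Phi_s)[\tfrac1p].\]
It carries the Bockstein of $\Phi_s$. We divide this by $[p^{s-1}]\in F_s^\times$ and call the result $\beta$, in agreement with Section~\ref{secH}. By (a), $H_s(\Pi(Y))$ is graded commutative, and $\varphi^{s-1}c_1$ is a natural ring map into its degree zero part. This map extends to a DGA map, natural in $Y$,
\[ \kappa_s:(\Omega(Y)\tens F_s,\extd)\to(H_s(\Pi(Y)),\beta).\]
By (b), for $Y=\A^N$ it is given by
\begin{equation}\label{kappas} \kappa_s(x_i)=x_i^{p^s},\qquad\kappa_s(\extd x_i)=x_i^{p^s-1}\extd x_i.\end{equation}

A morphism in a derived category is not usually determined by its effect on cohomology. For affine spaces, however, the roots of unity together detect everything.

\begin{lemma}\label{rigid} Let $f:\widehat C(\A^N)_p\to\widehat C(\A^{N'})_p$ be a morphism in $D(P)$. If the induced map $H^*(C(\A^N)\tens F_s)\to H_s(\widehat C(\A^{N'})_p)$ is zero for every $s\ge1$, then $f=0$.
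\end{lemma}
\proof Write $M=\widehat C(\A^{N'})_p$. As $M$ is complete, $f$ is determined by its restriction to $C(\A^N)\tens P$. In $P$, $[a]$ is a unit times $[p^r]$, where $p^r$ is the largest power of $p$ dividing $a$. So by (\ref{koszul}) the source is a direct sum of $P$, in degree zero, and shifts of the complexes $\Kos([p^r])\tens P$. We treat the summands separately.

On $P$, the morphism is an element of $H^0(M)=P$. By hypothesis it is divisible by every $\Phi_s$, so it is zero.

Any other summand has a basis $e,e'$ with $\extd e=[p^r]e'$. On it, $f$ is represented by a chain map $e\mapsto u$, $e'\mapsto u'$, with $\extd u=[p^r]u'$. It suffices to show that the class of $u$ in $H^*(M/[p^r])$ vanishes. Indeed, suppose $u=\extd v+[p^r]v'$. Then $u'=\extd v'$, since $M$ has no $[p^r]$-torsion, and $e\mapsto v$, $e'\mapsto v'$ is a null-homotopy.

We claim that $H^*(M/[p^r])$ has no $p$-torsion. By (\ref{koszul}), $M/[p^r]$ is the $p$-completion of a direct sum of shifts of $P/[p^r]$ and of complexes $\Kos([p^j])\tens P/[p^r]$. Each of these is a complex of finite free $\Z_p$-modules. Its cohomology groups are isomorphic to $P/[p^r]$ or $P/[p^{\min(j,r)}]$, which are free over $\Z_p$. So over $\Z_p$ each is the direct sum of its cohomology and a contractible complex. This decomposition survives completion and proves the claim.

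Since $(P/[p^r])[\frac1p]=F_1\times\cdots\times F_r$, it follows that $H^*(M/[p^r])$ embeds in $\prod_{s\le r}H_s(M)$. For $s\le r$ the element $e$ is a cocycle over $F_s$, so the class of $u$ in $H_s(M)$ is zero by hypothesis. \endproof

By (b) we may regard $\iota$ as a morphism to $\Pi(X)$. Likewise we regard $\iota\tens\iota$ as a morphism to $\Pi(X\times X')$, using the coordinates of both factors.

\begin{theorem}\label{prism} Let $p$ be an odd prime.
\begin{enumerate}
\item For $X=M_{m,n}$ or $GL_n$, the map $\iota:\widehat\Omega_q(X)_p\to\Pi(X)$ is an isomorphism of algebras in $D(P)$.
\item For $X=M_{m,n}$, it is the unique morphism in $D(P)$ with $\iota\kappa=\kappa_s$ for all $s\geq1$. Here $\kappa$ is the map of Theorem~\ref{cartier} over $F_s$.
\item For the multiplication $\mult:M_{l,m}\times M_{m,n}\to M_{l,n}$, we have
\[ (\iota\tens\iota)\Delta=\mult^*\iota\quad\text{in }D(P).\]
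\item For the multiplication of $GL_n$, the same identity holds on cohomology with coefficients in any finite quotient ring of $P$.
\end{enumerate}
\end{theorem}
\proof Part (1) is Theorem~\ref{dga} together with (b). By (\ref{kappas}), $\mu\kappa_s$ sends a monomial form to the corresponding ordered product of the $t_{ij}^{p^s}$ and $\eta_{ij}$. Thus $\iota\kappa=\kappa_s$. Since $\kappa$ is onto the cohomology over $F_s$, uniqueness follows from Proposition~\ref{mu} and Lemma~\ref{rigid}. This proves (2).

In the same way $(\iota\tens\iota)(\kappa\tens\kappa)=\kappa_s$ on a product of matrix spaces. Theorem~\ref{cartier} and the naturality of $\kappa_s$ now give
\[ (\iota\tens\iota)\Delta\kappa=(\iota\tens\iota)(\kappa\tens\kappa)\mult^*=\kappa_s\,\mult^*=\mult^*\kappa_s=\mult^*\iota\kappa\]
for every $s$. Lemma~\ref{rigid}, applied to $(\iota\tens\iota)\Delta-\mult^*\iota$, proves (3).

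For (4), let $\bar P$ be a finite quotient of $P$, and choose $r$ with $[p^r]=0$ in $\bar P$. By (\ref{normal}) and (\ref{inner}), $D^{p^r}$ is closed and central over $\bar P$. So the cohomology of $\Omega_q(GL_n)\tens\bar P$ is obtained from that of $\Omega_q(M_{n,n})\tens\bar P$ by inverting the class of $D^{p^r}$. Both sides of the identity are ring maps on cohomology, by (1) and (a). By (3) they agree on the classes that come from $M_{n,n}$. Hence they are equal. \endproof

By (a) and (1), the noncommutative algebra $\widehat\Omega_q(GL_n)_p$ is commutative in $D(P)$, and there it has a multiplicative Frobenius endomorphism covering $q\mapsto q^p$. Neither property is visible from the relations (\ref{rel}). In the other direction, (3) is an explicit description of a prismatic pullback that mixes the coordinates. We end with the simplest formula of this kind.

\begin{example}\label{shift} If $vu=Quv$, then $(u+v)^a$ expands with the Gaussian binomial coefficients. This suggests using the Rogers--Szeg\H o polynomials
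\[ G_a(x)=\sum_{j=0}^a\binom aj_{\!Q}x^j\]
in place of $(x+1)^a$. We have $\nabla G_a=[a]G_{a-1}$, so
\[ \tau(x^a)=G_a(x),\qquad \tau(x^a\extd x)=G_a(x)\extd x\]
defines an automorphism of the complex $C$ over $\CK$. We claim that for every odd $p$ it represents the automorphism of $\Pi(\A^1)$ induced by $x\mapsto x+1$. Over $F_s$, the $q$-Lucas theorem gives $G_{p^sb}=(x^{p^s}+1)^b$. So $\tau\kappa_s(f(x))=\kappa_s(f(x+1))$ for all polynomials $f$. The same then holds for $1$-forms, because $\tau$ commutes with $\beta$ and every $1$-form on $\A^1$ over $F_s$ is exact. The claim follows from Lemma~\ref{rigid}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} M.E. Bassett and S. Majid, Finite noncommutative geometries related to $\F_p[x]$, Algebr. Represent. Theory 23 (2020) 251--274.

\bibitem{BS} B. Bhatt and P. Scholze, Prisms and prismatic cohomology, Ann. of Math. 196 (2022) 1135--1275.

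\bibitem{CGT} R. Coquereaux, A.O. Garc\'ia and R. Trinchero, Differential calculus and connections on a quantum plane at a cubic root of unity, arXiv:math-ph/9807012.

\bibitem{FHR} G. Feng, N. Hu and M. Rosso, Quantum supersymmetries (II): Loewy filtrations and quantum de Rham cohomology over quantum Grassmann superalgebra, arXiv:2410.04901.

\bibitem{FSW} G. Fiore, H. Steinacker and J. Wess, Unbraiding the braided tensor product, J. Math. Phys. 44 (2003) 1297--1321.

\bibitem{GM} X. Gomez and S. Majid, Noncommutative cohomology and electromagnetism on $\mathbb C_q[SL_2]$ at roots of unity, Lett. Math. Phys. 60 (2002) 221--237; arXiv:math/0110323.

\bibitem{GH} H. Gu and N. Hu, Loewy filtration and quantum de Rham cohomology over quantum divided power algebra, J. Algebra 435 (2015) 1--32.

\bibitem{Hay} T. Hayashi, $q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras, Comm. Math. Phys. 127 (1990) 129--144.

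\bibitem{HS2} I. Heckenberger and A. Sch\"uler, Higher order differential calculus on $SL_q(N)$, arXiv:q-alg/9708013.

\bibitem{HS} I. Heckenberger and A. Sch\"uler, De Rham cohomology and Hodge decomposition for quantum groups, Proc. London Math. Soc. 83 (2001) 743--768.

\bibitem{Kap} M. Kapranov, On DG-modules over the de Rham complex and the vanishing cycles functor, Lecture Notes in Math. 1479, Springer (1991) 57--86.

\bibitem{Katz} N. Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IH\'ES 39 (1970) 175--232.

\bibitem{Mal} G. Maltsiniotis, Groupes quantiques et structures diff\'erentielles, C. R. Acad. Sci. Paris S\'er. I 311 (1990) 831--834.

\bibitem{Man} Yu.I. Manin, Notes on quantum groups and quantum de Rham complexes, Teoret. Mat. Fiz. 92 (1992) 425--450.

\bibitem{PW} B. Parshall and J.-P. Wang, Quantum linear groups, Mem. Amer. Math. Soc. 89 (1991), no. 439.

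\bibitem{Sch} P. Scholze, Canonical $q$-deformations in arithmetic geometry, Ann. Fac. Sci. Toulouse Math. 26 (2017) 1163--1192.

\bibitem{Sud} A. Sudbery, The algebra of differential forms on a full matric bialgebra, Math. Proc. Cambridge Philos. Soc. 114 (1993) 111--130.

\bibitem{Tsu} T. Tsuji, Prismatic crystals and $q$-Higgs fields, arXiv:2403.11676.

\bibitem{Tsy} B. Tsygan, Notes on differential forms on quantum groups, Selecta Math. Soviet. 12 (1993) 75--103.

\bibitem{WZ} J. Wess and B. Zumino, Covariant differential calculus on the quantum hyperplane, Nuclear Phys. B Proc. Suppl. 18B (1990) 302--312.

\bibitem{Wor} S.L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989) 125--170.

\end{thebibliography}

\end{document}
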